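# Local Roelcke precompactness is a diagonal covering property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zielinski proved that the Roelcke completion of a Polish group $G$ is locally compact if and only if some identity neighbourhood is Roelcke precompact. We show that a much weaker covering hypothesis suffices: for every sequence of identity neighbourhoods $V_n$ there are finite sets $F_n$ with $G=\bigcup_n V_nF_nV_n$. We also show that the Roelcke completion is either locally compact or contains a uniform copy of $\mathbb N^{\mathbb N}$. In the first case, $G$ is either locally compact or contains arbitrarily small copies of $\operatorname{Aut}(\mathbb Q,<)$. As an application, every $o$-bounded Polish group is locally compact.

## 1. Introduction

Throughout, a *neighbourhood* is a symmetric open neighbourhood of the identity. A subset $A$ of a topological group $G$ is *Roelcke precompact* if for every neighbourhood $V$ there is a finite $F\subseteq G$ with $A\subseteq VFV$. The group is *locally Roelcke precompact* (LRPC) if some neighbourhood is Roelcke precompact.

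When $G$ is metrizable, fix a compatible left-invariant metric $d\le 1$ and put
$$|g|=d(g,1),\qquad B_r=\{g:|g|<r\},\qquad \rho(g,h)=\inf\{\max(|a|,|b|): g=ahb\}.$$
The metric $\rho$ induces the Roelcke uniformity and the topology of $G$. We have $\rho\le d$, and the open $\rho$-ball of radius $r$ about $h$ is $B_rhB_r$. The *Roelcke completion* $X$ is the completion of $(G,\rho)$.

### Known results

The class of LRPC groups was introduced by Rosendal (see [R2]). A set is *coarsely bounded* if it has finite diameter for every continuous left-invariant pseudometric. A group is *locally bounded* if it has a coarsely bounded neighbourhood. The basic characterization is the following.

**Theorem (Zielinski [Zi, Theorems 14 and 16]).** *For a Polish group $G$ the following are equivalent.*

1. *$G$ is LRPC.*
2. *$G$ is locally bounded and every coarsely bounded set is Roelcke precompact.*
3. *$X$ is locally compact.*

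Ben Yaacov and Tsankov [BT] added two equivalent conditions. One is that $G$ is the automorphism group of a locally $\aleph_0$-categorical structure. The other is that, for a coarsely proper left-invariant metric with completion $\widehat G_L$, all the spaces of orbit closures $\widehat G_L^{\,n}/\!/G$ are proper. Zucker [Zu] studied flows of general LRPC topological groups.

Each of these characterizations involves compactness at every scale. We show that a diagonal condition is enough, in which each element needs to be approximated only at some of the scales.

### New results

A metric space $Y$ is *Menger-bounded* [Ko] if for every sequence $r_n>0$ there are finite sets $F_n\subseteq Y$ such that every point of $Y$ is at distance less than $r_n$ from $F_n$ for some $n$. Unless stated otherwise, subsets of $G$ and $X$ carry the metric $\rho$. A *uniform copy of $\mathbb N^{\mathbb N}$* is a subset uniformly homeomorphic to $\mathbb N^{\mathbb N}$ with the product of the discrete uniformities.

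**Theorem A.** *For a Polish group $G$, conditions (1)–(3) are equivalent to each of the following.*

4. *$G$ is Menger-bounded. That is, for every sequence of neighbourhoods $V_n$ there are finite sets $F_n$ with $G=\bigcup_n V_nF_nV_n$.*
5. *Some nonempty open subset of $G$ is Menger-bounded.*
6. *$X$ contains no uniform copy of $\mathbb N^{\mathbb N}$.*

*If $X\ne G$, they are also equivalent to:*

7. *$X\setminus G$ is Menger-bounded.*

*Separability is not needed for the local conditions: (1), (3), (5) and (6) are equivalent for every completely metrizable group.*

For complete metric spaces in general, these conditions are far weaker than local compactness. There is a complete, separable, nowhere locally compact metric space which is Menger-bounded and contains no uniform copy of $\mathbb N^{\mathbb N}$. Moreover, every Polish group has a comeagre Menger-bounded subset, so the usual Baire category argument does not apply. Section 7 gives these examples.

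The main obstacle is that $\rho$ is not translation invariant, so balls of equal radius can have very different covering properties. We overcome it with the following result.

**Theorem B.** *Let $G$ be any topological group that is not LRPC. There is a neighbourhood $U$ such that, for every neighbourhood $V$, there is a neighbourhood $W$ for which none of the sets $VhV$, $h\in U$, is covered by finitely many sets $WfW$.*

The point is that $W$ does not depend on $h$.

We also strengthen the conclusion. Zielinski showed that an LRPC Polish group with a complete left-invariant metric is locally compact [Zi, Corollary 17]. The next theorem gives a single obstruction to local compactness.

**Theorem C.** *If an LRPC Polish group is not locally compact, then every neighbourhood contains a closed subgroup topologically isomorphic to $\operatorname{Aut}(\mathbb Q,<)$.*

Here $\operatorname{Aut}(\mathbb Q,<)$ has the topology of pointwise convergence on the discrete set $\mathbb Q$.

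Following Okunev (see [He]), a group is *$o$-bounded* if for every sequence of neighbourhoods $V_n$ there are finite sets $F_n$ with $G=\bigcup_n F_nV_n$.

**Corollary D.** *(a) A Polish group is $o$-bounded if and only if it is locally compact.*

*(b) A Polish group is a Lie group if and only if it satisfies (4) and has no small subgroups.*

For groups with a complete left-invariant metric, (a) is a direct diagonal argument; compare Banakh [Ba]. To my knowledge the general case is new.

Theorem A is modelled on Hurewicz's characterizations of $\sigma$-compact Polish spaces by the Menger property and by the absence of closed copies of $\mathbb N^{\mathbb N}$. The proof of Theorem C adapts the Ehrenfeucht–Mostowski idea [EM], which gives the result for oligomorphic groups. We use it in the form of Gaifman's iterated ultrapowers, together with a back-and-forth argument.

## 2. Preliminaries

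We use three standard facts.

- A completely metrizable group is complete for the metric $d(g,h)+d(g^{-1},h^{-1})$.
- A subgroup of a Polish group that is Polish in the relative topology is closed.
- If $G$ is Polish and $d$ is complete, then $X=G$ [RD, 11.4].

Call $A\subseteq G$ *$V$-small* if $A\subseteq VFV$ for some finite $F$, and *$V$-large* otherwise. Subsets, finite unions and inverses of $V$-small sets are $V$-small. We also have:

> **(S)** For every neighbourhood $V$ and all finite $E,E'\subseteq G$, there is a neighbourhood $W$ such that $EAE'$ is $V$-small whenever $A$ is $W$-small.

Indeed, choose $W$ with $eW\subseteq Ve$ for $e\in E$ and $We'\subseteq e'V$ for $e'\in E'$. The same computation shows that translations are uniform homeomorphisms for the Roelcke uniformity. By (S), translates of Roelcke precompact sets are Roelcke precompact.

The next lemma is due to Zielinski for Polish groups [Zi, Proposition 12 and Theorem 16]. We include the argument to show that separability plays no role.

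**Lemma 1.** *In an LRPC group, products of Roelcke precompact sets are Roelcke precompact. A metrizable group is LRPC if and only if $X$ is locally compact.*

*Proof.* Let $U$ be a Roelcke precompact neighbourhood, let $A,A'$ be Roelcke precompact, and let $V$ be a neighbourhood. Choose $W$ with $W^2\subseteq U\cap V$, and finite $E,E'$ with $A\subseteq WEW$ and $A'\subseteq WE'W$. The set $EW^2E'$ is Roelcke precompact, so it lies in $WFW$ for some finite $F$. Hence $AA'\subseteq W^2FW^2\subseteq VFV$.

If $B_r$ is Roelcke precompact, it follows that every ball $B_rgB_r$ is totally bounded. The open $r$-balls of $X$ with centres in $G$ therefore have compact closure, and they cover $X$. Conversely, a compact neighbourhood of $1$ in $X$ meets $G$ in a Roelcke precompact set with $1$ in its interior. ∎

Menger-boundedness passes to uniformly continuous images. It passes to subspaces, by halving the radii and moving the centres. It holds for countable unions of totally bounded sets. We need the following elementary reformulation.

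**Lemma 2.** *A nonempty metric space $Y$ is Menger-bounded if and only if there are points $x_n\in Y$ and positive numbers $\varepsilon_n\to0$ such that every point of $Y$ lies in the open ball of radius $\varepsilon_n$ about $x_n$ for infinitely many $n$.*

*Proof.* Suppose $Y$ is Menger-bounded. For each $m\ge1$, apply the definition to $r_n=1/(m+n)$, and list all the resulting balls with multiplicity. Only finitely many have radius above any given positive number. Each point is covered at least once for each $m$.

Conversely, let $(r_n)$ be given. We may assume it decreases to $0$. Then the finite sets $F_n=\{x_i:r_{n+1}<\varepsilon_i\le r_n\}$ work. ∎

## 3. Precompactness fails uniformly

The following proposition implies Theorem B, because $kV\subseteq VhV$ when $k\in Vh$. Its one-sided form will let us construct limits in $G$, rather than only in $X$.

Call a neighbourhood $U$ *good* if for every neighbourhood $V$ there is a neighbourhood $W$ such that
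$$\text{for every } h\in U \text{ there is } k\in Vh \text{ such that } kV \text{ is } W\text{-large}.$$
Any neighbourhood contained in a good one is good.

**Proposition 3.** *Every topological group that is not LRPC has a good neighbourhood.*

*Proof.* Suppose that no neighbourhood is good.

**Step 1.** *There is a neighbourhood $T$ such that, for every neighbourhood $W$, there is $g\in G$ for which both $gT$ and $Tg$ are $W$-small.*

Since $G$ itself is not good, there is a neighbourhood $S$ such that:

> (i) for every $W$ there is $h\in G$ such that $kS$ is $W$-small for all $k\in Sh$.

Since $S$ is not good, there is a neighbourhood $T$ such that:

> (ii) for every $W$ there is $a\in S$ such that $aT$ is $W$-small.

For (ii) we used only the case $k=h$ of the failure of goodness. Property (ii) survives shrinking $T$, so assume $T\subseteq S$.

Let $W$ be given, and choose $h$ as in (i). By (S), there is $W'$ such that $Ah$ is $W$-small whenever $A$ is $W'$-small. By (ii), choose $a\in S$ such that $aT$ is $W'$-small. Put $g=a^{-1}h$.

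Since $g\in Sh$, the set $gT\subseteq gS$ is $W$-small by (i). The set $Tg=(aT)^{-1}h$ is $W$-small by the choice of $W'$.

**Step 2.** *The neighbourhood $T$ is good.*

Choose a neighbourhood $T_0$ with $T_0^2\subseteq T$. Since $T_0$ is not Roelcke precompact, there is a neighbourhood $Z$ such that $T_0$ is $Z^2$-large.

Let $V$ be given, and put $N=V\cap T_0\cap Z$. By Step 1, there are $g\in G$ and a finite set $F$ with
$$gT\cup Tg\subseteq NFN.$$
By (S), choose $W$ such that $F^{-1}AF$ is $Z$-small whenever $A$ is $W$-small.

Now let $h\in T$. Write $hg=afb$ with $a,b\in N$ and $f\in F$, and put $k=a^{-1}h\in Vh$. Then $kg=fb$. Since $b^{-1}T_0\subseteq T$, we get
$$fT_0\subseteq fbT=kgT\subseteq kNFN,$$
and therefore
$$T_0\subseteq F^{-1}(kV)FZ.$$
If $kV$ were $W$-small, then $F^{-1}(kV)F$ would be $Z$-small, and $T_0$ would be $Z^2$-small. So $kV$ is $W$-large.

Thus $T$ is good, contrary to our assumption. ∎

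## 4. Two constructions

In this section $G$ is metrizable and not LRPC. We write *$\delta$-large* for $B_\delta$-large. Thus $A$ is $\delta$-large if, for every finite $F\subseteq G$, some point of $A$ has $\rho$-distance at least $\delta$ from all points of $F$.

By Proposition 3, $B_R$ is good for all sufficiently small $R>0$. Fix such an $R$. For every $s>0$ there is then $\delta(s)>0$ such that, for every $h\in B_R$:

> **(L)** $B_shB_s$ contains a $\delta(s)$-large set of the form $kB_s$;
>
> **(R)** $B_shB_s$ contains a $\delta(s)$-large set of the form $B_sk$.

Here (R) follows by applying (L) to $h^{-1}$ and taking inverses.

**Proposition 4.** *$X$ contains a uniform copy of $\mathbb N^{\mathbb N}$.*

*Proof.* Put $s_0=R/4$ and $s_{n+1}=\min(s_n/2,\delta(s_n)/8)$. We define $h_u\in B_R$ for finite sequences $u$ of natural numbers, starting with $h_\varnothing=1$.

If $u$ has length $n$, the set $B_{s_n}h_uB_{s_n}$ is $\delta(s_n)$-large. Choose in it points $h_{u^\frown i}$, $i\in\mathbb N$, with mutual $\rho$-distances at least $\delta(s_n)$. They satisfy $|h_{u^\frown i}|<2\sum_{j\le n}s_j<R$, so the recursion continues.

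For $x\in\mathbb N^{\mathbb N}$, let $\Psi(x)=\lim_n h_{x|n}\in X$. Then $\rho(\Psi(x),h_{x|n})\le2s_n$. If the longest common initial segment of $x\neq y$ has length $n$, then
$$\tfrac12\delta(s_n)\le\delta(s_n)-4s_{n+1}\le\rho(\Psi(x),\Psi(y))\le4s_n.$$
So $\Psi$ is injective, and both $\Psi$ and its inverse are uniformly continuous. ∎

**Proposition 5.** *Suppose also that $G$ is completely metrizable. For all $x_n\in G$ and positive $\varepsilon_n\to0$, there is $g\in B_R$ such that $\rho(g,x_n)>\varepsilon_n$ for all but finitely many $n$. Consequently, no nonempty open subset of $G$ is Menger-bounded.*

*Proof.* For each $s>0$, fix an integer $\nu(s)\ge1/s$ such that $\varepsilon_n<\delta(s)/2$ for all $n\ge\nu(s)$.

Put $h_0=1$ and $s_0=R/8$. Given $h_j\in B_R$ and $s_j>0$, make three choices in the following order.

1. Choose $k_j$ and a $\delta(s_j)$-large set $A_j\subseteq B_{s_j}h_jB_{s_j}$. For even $j$, use (L) to take $A_j=k_jB_{s_j}$. For odd $j$, use (R) to take $A_j=B_{s_j}k_j$.

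2. Choose $0<s_{j+1}\le\min(s_j/2,\delta(s_j)/4)$ so small that
$$k_j^{-1}B_{2s_{j+1}}k_j\ \cup\ k_jB_{2s_{j+1}}k_j^{-1}\subseteq B_{s_j}.$$

3. Using the largeness of $A_j$, choose $h_{j+1}\in A_j$ with
$$\rho(h_{j+1},x_n)\ge\delta(s_j)\quad\text{for all } n<\nu(s_{j+1}).$$

Since $h_{j+1}\in B_{s_j}h_jB_{s_j}$, we have $|h_{j+1}|<2\sum_{i\le j}s_i<R/2$. So the recursion continues. Since $\sum_{i>j}s_i\le2s_{j+1}$, we also have
$$h_i\in B_{2s_{j+1}}h_{j+1}B_{2s_{j+1}}\qquad(i>j).\tag{$*$}$$

For even $j$ and $i>j$, formula $(*)$ and the second choice give
$$h_i\in B_{2s_{j+1}}k_jB_{s_j}B_{2s_{j+1}}\subseteq k_jB_{3s_j}.$$
For odd $j$ and $i>j$, they give
$$h_i\in B_{2s_{j+1}}B_{s_j}k_jB_{2s_{j+1}}\subseteq B_{3s_j}k_j.$$
Hence both $(h_i)$ and $(h_i^{-1})$ are $d$-Cauchy. So $h_i$ converges to some $g\in G$, and $|g|\le R/2$. By $(*)$,
$$\rho(g,h_{j+1})\le2s_{j+1}\le\delta(s_j)/2.$$

Let $n\ge\nu(s_0)$. Since $\nu(s_j)\to\infty$, there is $j$ with $\nu(s_j)\le n<\nu(s_{j+1})$. The third choice now gives
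$$\rho(g,x_n)\ge\delta(s_j)/2>\varepsilon_n.$$

By Lemma 2, $B_R$ is not Menger-bounded. This holds for all sufficiently small $R$, and every nonempty open set contains a translate of such a ball. The last assertion follows. ∎

## 5. Proof of Theorem A

First let $G$ be completely metrizable. Lemma 1 gives (1)⇔(3). The implication (1)⇒(5) is immediate, and Proposition 5 gives its converse.

A uniform copy of $\mathbb N^{\mathbb N}$ is complete, hence closed in $X$, and it is not locally compact. So (3)⇒(6). Proposition 4 gives (6)⇒(1).

Now let $G$ be Polish. The equivalence (1)⇔(2) is Zielinski's. Under (1), countably many translates of a Roelcke precompact neighbourhood cover $G$, so (4) holds. Clearly (4)⇒(5).

Under (3), the separable metric space $X$ is $\sigma$-compact, so (7) holds. It remains to prove (7)⇒(4) when $X\ne G$.

In that case $d$ is not complete. Fix a $d$-Cauchy sequence $(y_n)$ with no limit in $G$. For every $g\in G$, the sequence $(y_ng)$ is $d$-Cauchy, hence $\rho$-Cauchy, and it has no limit in $G$. So we may define
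$$\Phi:G\to X\setminus G,\qquad \Phi(g)=\lim_n y_ng.$$

Given $\varepsilon>0$, choose $m$ with $d(y_n,y_m)<\varepsilon/3$ for all $n\ge m$. Choose $0<\eta\le\varepsilon$ with $y_m^{-1}B_\eta y_m\subseteq B_{\varepsilon/3}$. Then $y_n^{-1}B_\eta y_n\subseteq B_\varepsilon$ for all $n\ge m$.

If $\rho(\Phi(g),\Phi(h))<\eta$, then $y_ng\in B_\eta y_nhB_\eta$ for large $n$. Hence $g\in B_\varepsilon hB_\varepsilon$. Thus $\Phi$ is injective and its inverse is uniformly continuous.

So $G$ is a uniformly continuous image of a subspace of $X\setminus G$, and (7) implies (4). ∎

## 6. Small subgroups

### Proof of Theorem C

Let $G$ be Polish, LRPC and not locally compact. Write $H=\operatorname{Aut}(\mathbb Q,<)$. Fix a Roelcke precompact neighbourhood $U$, a countable dense subgroup $G_0$, and $\varepsilon>0$. We shall embed $H$ in $\{g:|g|\le4\varepsilon\}$.

The set $U$ is not totally bounded for $d$. Otherwise, being symmetric, it would be totally bounded for the complete metric $d(g,h)+d(g^{-1},h^{-1})$, and $G$ would be locally compact. Hence there are $r>0$ and $a_n\in U$ with $d(a_m,a_n)\ge r$ for $m\ne n$.

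Let $E$ be the completion of $(G,d)$. Left translation embeds $G$ topologically in the Polish group $\operatorname{Iso}(E)$, which carries the topology of pointwise convergence. We identify $G$ with its image, which is closed.

**Step 1: an iterated ultrapower.** Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Call a function on $\Omega=\mathbb N^{\mathbb Q}$ *finitary* if it depends on only finitely many coordinates. If a bounded real function $\varphi$ depends only on the coordinates $q_1<\dots<q_k$, put
$$L\varphi=\lim_{\omega(q_1)\to\mathcal U}\cdots\lim_{\omega(q_k)\to\mathcal U}\varphi(\omega).$$
Adding dummy coordinates does not change this value. The functional $L$ is linear and positive, commutes with finite maxima, and takes only the values $0$ and $1$ on indicator functions.

Let $\Gamma$ be the set of finitary functions $\Omega\to G$ with Roelcke precompact range. By Lemma 1, it is a group under pointwise multiplication. It contains $G$ as the constant functions. The formula
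$$d^*(\gamma,\gamma')=L\big[d(\gamma(\cdot),\gamma'(\cdot))\big]$$
defines a left-invariant pseudometric on $\Gamma$ extending $d$.

The group $H$ acts on $\Gamma$ by the automorphisms $(\sigma\gamma)(\omega)=\gamma(\omega\circ\sigma)$. They fix $G$ pointwise. They preserve $d^*$, because $\sigma$ preserves the order in which the limits are taken. Every element of $\Gamma$ has an open stabilizer and a countable orbit.

The elements $\alpha_q(\omega)=a_{\omega(q)}$ of $\Gamma$ satisfy
$$\sigma\alpha_q=\alpha_{\sigma q},\qquad d^*(\alpha_q,\alpha_{q'})\ge r\quad(q\ne q').\tag{6.1}$$

We claim:

> **(6.2)** For every $\gamma\in\Gamma$ and $m\ge1$, there are $f\in G_0$ and $v\in\Gamma$ such that $v$ takes values in $B_{1/m}$ and $d^*(\gamma,vf)\le1/m$.

Take $0<t\le1/m$ with $B_t\subseteq U$. Since $G_0$ is dense, the range of $\gamma$ lies in $B_tFB_t$ for some finite $F\subseteq G_0$. Choose one factorization for each element of this range. This gives
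$$\gamma(\omega)=v(\omega)\phi(\omega)w(\omega)$$
with finitary functions $v,w:\Omega\to B_t$ and $\phi:\Omega\to F$. Since $B_t\subseteq U$, we have $v\in\Gamma$. For one $f\in F$, the indicator of $\{\phi=f\}$ has $L$-value $1$. Then $d^*(\gamma,vf)\le t$, which proves (6.2).

By closing off in countably many steps, choose a countable $H$-invariant subgroup $D\le\Gamma$ containing $G_0$ and all the $\alpha_q$, such that for $\gamma\in D$ the element $v$ in (6.2) can always be found in $D$.

Let $Y$ be the metric completion of $(D,d^*)$, with points at distance zero identified. The group $H$ acts on $Y$ by isometries. The resulting homomorphism $H\to\operatorname{Iso}(Y)$ is continuous, since the points of a dense set have open stabilizers.

**Step 2: an isometry from $E$ onto $Y$.** List $D$ as $(z_n)_{n\ge0}$, with every element occurring infinitely often. Starting with $\gamma_0=1$ and $P_0=\{1\}$, we construct $\gamma_n\in D$, increasing finite sets $P_n$ with union $G_0$, and $f_n\in P_{n+1}$, such that
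$$d^*(\gamma_{n+1}p,\gamma_np)\le\varepsilon2^{-n}\quad(p\in P_n),\qquad d^*(z_n,\gamma_{n+1}f_n)\le\varepsilon2^{-n}.\tag{6.3}$$

Given $\gamma_n$ and $P_n$, choose $m$ with $1/m\le\varepsilon2^{-n}$ and $p^{-1}B_{1/m}p\subseteq B_{\varepsilon2^{-n}}$ for all $p\in P_n$. Apply (6.2) to $\gamma_n^{-1}z_n$, obtaining $v\in D$ and $f_n\in G_0$. Put $\gamma_{n+1}=\gamma_nv$. Let $P_{n+1}$ consist of $P_n$, $f_n$ and the $n$-th element of $G_0$. Left invariance of $d^*$ gives (6.3).

For $p\in G_0$, the limit $J(p)=\lim_n\gamma_np$ exists in $Y$. The map $J$ preserves distances, so it extends to an isometric embedding $E\to Y$. By (6.3),
$$d^*(J(f_n),z_n)\le\varepsilon2^{1-n},\qquad d^*(J(1),1)\le2\varepsilon.$$
The first inequality shows that the image of $J$ is dense. The image is also complete, so $J$ is onto.

**Step 3: the embedding.** The formula $\theta(\sigma)=J^{-1}\sigma J$ defines a continuous homomorphism $H\to\operatorname{Iso}(E)$. We show that it takes values in $G$.

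Fix $\sigma\in H$, a finite nonempty $P\subseteq G_0$, and $\eta>0$. For each $p\in P$, choose $p'\in G_0$ with $d(\theta(\sigma)p,p')<\eta$. Then $d^*(\sigma J(p),J(p'))<\eta$. So for large $n$,
$$d^*\big((\sigma\gamma_n)p,\gamma_np'\big)<\eta\qquad(p\in P).$$
Put $\beta=\gamma_n^{-1}(\sigma\gamma_n)$ for such an $n$. Then
$$L\Big[\max_{p\in P}d(\beta(\cdot)p,p')\Big]<\eta.$$
Hence some value $g=\beta(\omega)\in G$ satisfies $d(gp,p')<\eta$ for all $p\in P$. So $g$ is within $2\eta$ of $\theta(\sigma)$ on $P$. Since $G_0$ is dense in $E$ and $G$ is closed in $\operatorname{Iso}(E)$, we conclude that $\theta(\sigma)\in G$.

If $\theta(\sigma_n)\to1$, then $\sigma_n\alpha_q\to\alpha_q$ for every $q$. By (6.1), $\sigma_nq=q$ for all large $n$. So $\theta$ is injective and is a topological embedding. Its image is Polish, hence closed.

Finally, $\sigma$ fixes $1\in Y$, so
$$|\theta(\sigma)|=d^*(\sigma J(1),J(1))\le4\varepsilon.\qquad∎$$

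### Proof of Corollary D

(a) A locally compact Polish group is $\sigma$-compact, hence $o$-bounded.

Conversely, let $G$ be an $o$-bounded Polish group. Since $F_nV_n\subseteq V_nF_nV_n$, it satisfies (4). By Theorem A it is LRPC. If it is not locally compact, it contains $H=\operatorname{Aut}(\mathbb Q,<)$ by Theorem C. Being $o$-bounded means being Menger-bounded for $d$, so the property passes to subgroups. It therefore suffices to show that $H$ is not $o$-bounded.

Let $V_n\le H$ be the stabilizer of $n\in\mathbb N$, and let $F_n\subseteq H$ be finite. Choose rationals
$$q_n\in(n,n+1)\setminus\{f(n):f\in F_n\}.$$
Piecewise linear interpolation gives $\sigma\in H$ with $\sigma(n)=q_n$ for all $n\in\mathbb N$. Then $\sigma\notin\bigcup_nF_nV_n$.

(b) Suppose $G$ satisfies (4) and some neighbourhood contains no nontrivial subgroup. By Theorems A and C, $G$ is locally compact. A locally compact group with no small subgroups is a Lie group, by the Gleason–Yamabe theorem (see [MZ]). Conversely, Polish Lie groups are $\sigma$-compact and have no small subgroups. ∎

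## 7. Sharpness

**The group structure is essential.** For a finite sequence $u$ of natural numbers, put $w(u)=\sum_i(u_i+1)$. For distinct $x,y\in\mathbb N^{\mathbb N}$ with longest common initial segment $u$, put $e(x,y)=2^{-w(u)}$.

This is an ultrametric whose balls are the cylinders, so it induces the product topology. It is complete, because nested cylinders with diameters tending to $0$ have lengths tending to infinity. Only finitely many cylinders have diameter above any given positive number, and every point lies in infinitely many cylinders. By Lemma 2, $(\mathbb N^{\mathbb N},e)$ is Menger-bounded.

With its product uniformity, $\mathbb N^{\mathbb N}$ is not Menger-bounded, by diagonalization. So $(\mathbb N^{\mathbb N},e)$ contains no uniform copy of it. Yet $(\mathbb N^{\mathbb N},e)$ is nowhere locally compact and is not $\sigma$-compact.

**In (5), "nonempty open" cannot be replaced by "comeagre".** Let $G$ be any Polish group, and let $(x_n)$ list a countable dense set with each element repeated infinitely often. The set
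$$\bigcap_m\bigcup_{n\ge m}B_{1/n}x_nB_{1/n}$$
is a dense $G_\delta$ containing every $x_n$. It is Menger-bounded by Lemma 2.

**Completeness is needed for (4) and (5).** The finitely supported sequences in $\mathbb Z^{\mathbb N}$ form a countable metrizable group. It satisfies (4) but is not LRPC.

**The word $VFV$ in (4) cannot be replaced by $VFVFV$ or by $FVF$.** In $G=\mathbb Z^{\mathbb N}\rtimes S_\infty$, every neighbourhood $V$ admits a finite $F$ with $G=VFVFV$. This group is not LRPC; see [Zi, Example 10, the paragraph after it, and Corollary 15].

Rosendal [R1, Theorem 1.5] constructed a non-locally compact Polish group with a complete left-invariant metric and an open subgroup $U$ whose conjugates form a neighbourhood basis. Given neighbourhoods $V_n$, the $n$-th coset of $U$ is contained in a set $a_nV_nb_n$. So the group is $\bigcup_nF_nV_nF_n$ with $F_n=\{a_n,b_n\}$. It equals its Roelcke completion, so it is not LRPC.

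**In Theorem B one cannot always take $U=G$.** Let $G=\mathbb Z^{\mathbb Z}\rtimes\langle t\rangle$, where $t$ is the shift and $V=\mathbb Z^{\mathbb Z}$ is an open subgroup. This group is not LRPC, since $V$ is abelian, Polish and not locally compact. The subgroups $W_m$ of functions vanishing on $[-m,m]$ form a neighbourhood basis. For $|c|>2m$ we have $Vt^cV=W_mt^cW_m$. So no single $W$ works for all $h\in G$.

## References

[Ba] T. Banakh, *Locally minimal topological groups and their embeddings into products of $o$-bounded groups*, Comment. Math. Univ. Carolin. 41 (2000), 811–815.

[BT] I. Ben Yaacov and T. Tsankov, *Locally $\aleph_0$-categorical theories and locally Roelcke precompact groups*, arXiv:2603.09711 (2026).

[EM] A. Ehrenfeucht and A. Mostowski, *Models of axiomatic theories admitting automorphisms*, Fund. Math. 43 (1956), 50–68.

[He] C. Hernández, *Topological groups close to being $\sigma$-compact*, Topology Appl. 102 (2000), 101–111.

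[Ko] Lj. D. R. Kočinac, *Selection principles in uniform spaces*, Note Mat. 22 (2003), 127–139.

[MZ] D. Montgomery and L. Zippin, *Topological Transformation Groups*, Interscience, 1955.

[RD] W. Roelcke and S. Dierolf, *Uniform Structures on Topological Groups and Their Quotients*, McGraw-Hill, 1981.

[R1] C. Rosendal, *Global and local boundedness of Polish groups*, Indiana Univ. Math. J. 62 (2013); arXiv:1203.6047.

[R2] C. Rosendal, *Coarse Geometry of Topological Groups*, Cambridge University Press, 2022.

[Zi] J. Zielinski, *Locally Roelcke precompact Polish groups*, Groups Geom. Dyn. 15 (2021); arXiv:1806.03752.

[Zu] A. Zucker, *Ultracoproducts and weak containment for flows of topological groups*, arXiv:2401.08000 (2024).

Statement numbers in [R1] and [Zi] refer to the arXiv versions.
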